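\documentclass[12pt]{amsart}
\usepackage[a4paper,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\phi=\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pow}{\mathcal{P}}

\begin{document}

\title[A short proof of duality for semi-lattices]{A short proof of duality for distributive and implicative semi-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bezhanishvili and Jansana that bounded distributive meet semi-lattices are dual to generalized Priestley spaces, and bounded implicative meet semi-lattices to generalized Esakia spaces. We take the dual space to be the closure of the set of prime filters in a Cantor cube. After that, only the prime filter lemma and compactness are needed. Distributive envelopes, Frink ideals, algebraic frames, and Priestley duality itself play no part. The categories and functors are the original ones, and the proof also covers the restricted classes of morphisms and semi-lattices without bottom.
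\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stone's representation of distributive lattices \cite{Sto37} extends to distributive semi-lattices; see Gr\"atzer \cite[Section II.5]{Gra98}. Celani \cite{Cel03b,Cel03a} made it into a duality for distributive and for implicative meet semi-lattices, with relations as morphisms. His spaces are in general not Hausdorff. A duality in the style of Priestley \cite{Pri70} and Esakia \cite{Esa74} faces an obstacle: the prime filters of a semi-lattice need not form a compact space in the Priestley topology, so points must be added. This was done by Hansoul and Poussart \cite{HP08} for a restricted class of homomorphisms, and by Bezhanishvili and Jansana \cite{BJ,BJ11,BJ13} for all homomorphisms. The main result of \cite{BJ} (Theorems 8.12 and 8.24 there) is that the category $\mathsf{BDM}$ of bounded distributive meet semi-lattices is dually equivalent to the category $\mathsf{GPS}$ of generalized Priestley spaces, and that this restricts to a dual equivalence between bounded implicative meet semi-lattices and generalized Esakia spaces.

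The proof in \cite{BJ} embeds a semi-lattice in its distributive envelope, develops the theory of Frink ideals and optimal filters, and then transfers Priestley duality from the envelope. A second route, due to Bezhanishvili, Carai, and Morandi \cite{BCM22,BCM23}, passes through algebraic frames and their pseudoprime elements. Our aim is to show that neither intermediate theory is needed.

We define the dual space of $L$ as the closure of the set of prime filters in $2^L$. It is then a Priestley space with a dense set of prime filters by construction. The added points never have to be described, because the definition of an admissible set lets us move from any point outside the set up to a prime point outside it. The complement of a prime filter is directed, and in compactness arguments directedness does the work that finite joins do for lattices. For morphisms, one more compactness argument shows that the functor from spaces to semi-lattices is full and faithful, and the rest of the equivalence is formal.

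The paper is arranged as follows. Section 2 proves the two standard lemmas on which everything rests. Sections 3 and 4 treat generalized Priestley and Esakia spaces. Section 5 treats morphisms and proves the main results, Theorems \ref{thm:main} and \ref{thm:esakia}. The first of these depends only on Lemmas \ref{lem:prime} and \ref{lem:compact}, Propositions \ref{prop:dist} and \ref{prop:hom}, and Theorem \ref{thm:rep}. Sections 6 and 7 deal with the restricted classes of morphisms and with the non-bounded case. In Section 8 we check that our dual space is the space of optimal filters, and we say which ideas come from earlier work.

\section{Preliminaries}

In this section we fix terminology and prove the standard facts we need. Beyond them we use only Zorn's lemma and elementary topology, including Tychonoff's theorem.

A \emph{semi-lattice} will mean a meet semi-lattice with top $\top$, and a \emph{homomorphism} a map preserving $\wedge$ and $\top$. A semi-lattice is \emph{bounded} if it also has a bottom $\bot$. It is \emph{distributive} if $b_1\wedge b_2\le a$ implies $a=c_1\wedge c_2$ for some $c_1\ge b_1$ and $c_2\ge b_2$. We write $\mathsf{BDM}$ for the category of bounded distributive semi-lattices and homomorphisms; these need not preserve $\bot$.

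A subset of a poset is \emph{directed} if it is nonempty and contains an upper bound of any two of its elements, and \emph{down-directed} if the dual condition holds. A \emph{filter} of a semi-lattice $L$ is a nonempty upset closed under $\wedge$. A filter $P$ is \emph{prime} if $L-P$ is directed. This agrees with the definition in \cite{BJ}, that $P\ne L$ and $F_1\cap F_2\subseteq P$ implies $F_1\subseteq P$ or $F_2\subseteq P$ for all filters $F_1,F_2$. Indeed, it suffices to test the latter condition on principal filters, where it says that $L-P$ is directed.

\begin{lemma}[Prime filter lemma]\label{lem:prime}
In a distributive semi-lattice, a filter $F$ disjoint from a directed set $I$ is contained in a prime filter disjoint from $I$.
\end{lemma}

\begin{proof}
By Zorn's lemma, take a filter $P\supseteq F$ maximal among those disjoint from $I$. It is proper since $I\neq\emptyset$. Let $a,b\notin P$. The filters generated by $P\cup\{a\}$ and by $P\cup\{b\}$ both meet $I$. As $P$ is closed under $\wedge$ and $I$ is directed, there are $p\in P$ and $c\in I$ with $p\wedge a\le c$ and $p\wedge b\le c$. Distributivity applied to $p\wedge a\le c$ gives $d\ge a,c$ with $p\wedge d\le c$. Applied to $p\wedge b\le d$, it gives $e\ge b,d$ with $p\wedge e\le d$. Then $e\ge a,b$ and $p\wedge e\le p\wedge d\le c$, so $e\notin P$.
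\end{proof}

\begin{lemma}\label{lem:compact}
Let $\F$ be a down-directed family of closed subsets of a compact space. If $\bigcap\F$ is contained in an open set $O$, then so is some member of $\F$.
\end{lemma}

\begin{proof}
The closed sets $C-O$, for $C\in\F$, form a down-directed family with empty intersection. By compactness one of them is empty.
\end{proof}

A semi-lattice is \emph{implicative} if it has an operation $\to$ such that $c\wedge a\le b$ iff $c\le a\to b$. It is then distributive: given $b_1\wedge b_2\le a$, take $c_2=b_1\to a$ and $c_1=c_2\to a$. The bounded implicative semi-lattices and the homomorphisms preserving $\to$ form a subcategory $\mathsf{BIM}$ of $\mathsf{BDM}$.

A \emph{Priestley space} is a compact space with a partial order such that, whenever $x\not\le y$, some clopen upset contains $x$ and omits $y$. We give the power set $\Pow(L)=2^L$ the product topology and the inclusion order. Every closed subset of $\Pow(L)$ is then a Priestley space, since the sets $\{x:a\in x\}$ are clopen upsets that determine the order.

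\section{Generalized Priestley spaces}

In this section we recall the spaces of \cite{BJ} and prove the duality at the level of objects.

Let $X$ be a Priestley space and $X_0\subseteq X$. A clopen upset $U$ is \emph{admissible} if every $x\notin U$ lies below a point of $X_0-U$. (As noted in \cite[Section 6]{BJ}, this is the same as $\max(X-U)\subseteq X_0$, because each point of a closed set lies below a maximal point of that set.) The set $X^*$ of admissible clopen upsets contains $X$ and is closed under $\cap$, so it is a semi-lattice. For $x\in X$ put
\[
\eps(x)=\{U\in X^*:x\in U\},\qquad \I_x=X^*-\eps(x).
\]
Note that $\eps(x)$ is a filter of $X^*$.

\begin{definition}[{\cite[Definition 6.10]{BJ}}]
The pair $(X,X_0)$, usually written $X$, is a \emph{generalized Priestley space} if:
\begin{enumerate}
\item[(G1)] $X$ is a Priestley space;
\item[(G2)] $X_0$ is dense in $X$;
\item[(G3)] every point lies below a point of $X_0$; that is, $\emptyset\in X^*$;
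\item[(G4)] $x\in X_0$ iff $\I_x$ is directed; that is, iff $\eps(x)$ is prime;
\item[(G5)] $x\le y$ iff $\eps(x)\subseteq\eps(y)$; that is, $\up x=\bigcap\eps(x)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:dist}
If $X$ is a generalized Priestley space, then $X^*$ is a bounded distributive semi-lattice.
\end{proposition}

\begin{proof}
By (G3), $X^*$ is bounded. Let $U,V,W\in X^*$ with $U\cap V\subseteq W$, and put
\[
\F=\{U'\cap V' : U',V'\in X^*,\ U\cup W\subseteq U',\ V\cup W\subseteq V'\}.
\]
We must show that $W\in\F$. The family $\F$ contains $X$ and is closed under $\cap$, and its members contain $W$. Given $x\notin W$, choose $y\in X_0-W$ above $x$. Then $y\notin U$ or $y\notin V$; say $y\notin U$. By (G4), some $U'\in\I_y$ contains $U\cup W$. Now $U'=U'\cap X\in\F$, and $x\notin U'$ since $U'$ is an upset. Thus $\bigcap\F=W$, and Lemma \ref{lem:compact} gives $W\in\F$.
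\end{proof}

For a distributive semi-lattice $L$, let $L_+$ be the set of its prime filters, and define
\[
L_*=\text{the closure of $L_+$ in $\Pow(L)$},\qquad \phi(a)=\{x\in L_*:a\in x\}.
\]

\begin{theorem}[Representation]\label{thm:rep}
If $L$ is a bounded distributive semi-lattice, then $(L_*,L_+)$ is a generalized Priestley space and $\phi$ is an isomorphism of $L$ onto ${L_*}^*$.
\end{theorem}

\begin{proof}
Conditions (G1) and (G2) hold by construction. The filters form a closed subset of $\Pow(L)$, being defined by the clopen conditions ``$\top\in x$'' and ``$a\wedge b\in x$ iff $a,b\in x$''. So every point of $L_*$ is a filter, and $\phi$ is a homomorphism into the clopen upsets. If $a\not\le b$, then Lemma \ref{lem:prime} for $\up a$ and $\{b\}$ gives a point of $\phi(a)-\phi(b)$. Hence $\phi$ is an order-embedding. If $x\notin\phi(a)$, then the same lemma for $x$ and $\{a\}$ gives a point of $L_+-\phi(a)$ above $x$. Hence $\phi(a)$ is admissible.

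Conversely, let $U$ be admissible and put $\F=\{\phi(a):U\subseteq\phi(a)\}$, a down-directed family. Given $x\notin U$, choose $y\in L_+-U$ with $x\subseteq y$. As $U$ is an upset, no point of $U$ is contained in $y$, so
\[
U\subseteq\bigcup\{\phi(a):a\notin y\}.
\]
This union is directed because $y$ is prime. Since $U$ is compact, $U\subseteq\phi(a)$ for a single $a\notin y$, and $x\notin\phi(a)$ because $x\subseteq y$. Thus $\bigcap\F=U$, and Lemma \ref{lem:compact} gives $U\in\F$.

So $\phi$ is an isomorphism onto ${L_*}^*$. It carries each filter $x\in L_*$ onto $\eps(x)$, which gives (G4) and (G5). Finally, the open set $\phi(\bot)$ misses the dense set $L_+$. So it is empty, which gives (G3).
\end{proof}

A space is recovered from its semi-lattice just as directly.

\begin{theorem}\label{thm:eps}
If $X$ is a generalized Priestley space, then $\eps$ is an order-isomorphism and a homeomorphism of $X$ onto ${X^*}_*$, and $\eps[X_0]={X^*}_+$.
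\end{theorem}

\begin{proof}
Let $P$ be a prime filter of $X^*$. The sets $U-V$, with $U\in P$ and $V\in X^*-P$, are nonempty and closed, and they form a down-directed family. So they have a common point $x$, and $\eps(x)=P$. Together with (G4), this gives $\eps[X_0]={X^*}_+$.

The map $\eps:X\to\Pow(X^*)$ is continuous because admissible sets are clopen, and it is an order-embedding by (G5). As $X$ is compact and $\Pow(X^*)$ is Hausdorff, $\eps$ is a homeomorphism onto a closed set. By (G2), that set is the closure of $\eps[X_0]$, which is ${X^*}_*$.
\end{proof}

\section{Generalized Esakia spaces}

In this section we determine when $X^*$ is implicative.

\begin{definition}[{\cite[Definition 7.4]{BJ}}]
A generalized Priestley space $X$ is a \emph{generalized Esakia space} if $\down(U-V)$ is clopen for all $U,V\in X^*$.
\end{definition}

In \cite{BJ} this is required of finite unions of the sets $U-V$, which is equivalent since $\down$ preserves unions. For $U,V\in X^*$ put
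\[
U\Rightarrow V=X-\down(U-V)=\{x\in X:\up x\cap U\subseteq V\}.
\]
This is the largest upset whose intersection with $U$ lies in $V$. Since $V$ is admissible and $U$ is an upset,
\begin{equation}\label{eq:witness}
\text{every $x\notin U\Rightarrow V$ lies below a point of $X_0\cap(U-V)$.}
\end{equation}

\begin{proposition}\label{prop:imp}
A generalized Priestley space $X$ is a generalized Esakia space iff $X^*$ is implicative. In that case $U\to V=U\Rightarrow V$.
\end{proposition}

\begin{proof}
If $U\Rightarrow V$ is clopen, then it is admissible by \eqref{eq:witness}, and so it is the implication in $X^*$. Conversely, suppose that $U\to V$ exists in $X^*$. It is contained in $U\Rightarrow V$ by the maximality of the latter. If $x\in U\Rightarrow V$, then $\bigcap\eps(x)=\up x$ lies in the open set $(X-U)\cup V$. By Lemma \ref{lem:compact}, $T\cap U\subseteq V$ for some $T\in\eps(x)$, whence $x\in T\subseteq U\to V$. So $U\Rightarrow V=U\to V$, which is clopen.
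\end{proof}

By Theorem \ref{thm:rep}, it follows that a bounded distributive semi-lattice $L$ is implicative iff $L_*$ is a generalized Esakia space.

\section{Categorical equivalences}

In this section we add morphisms and prove the two main theorems.

\subsection{The category $\mathsf{GPS}$}

Let $X$ and $Y$ be generalized Priestley spaces. For $R\subseteq X\times Y$ and $U\in Y^*$, put $h_R(U)=\{x\in X:R[x]\subseteq U\}$.

\begin{definition}[{\cite[Definition 8.2]{BJ}}]
The relation $R$ is a \emph{generalized Priestley morphism} from $X$ to $Y$ if:
\begin{enumerate}
\item[(M1)] each $R[x]$ is the intersection of the members of $Y^*$ containing it;
\item[(M2)] $h_R(U)\in X^*$ for each $U\in Y^*$.
\end{enumerate}
\end{definition}

For a homomorphism $h:Y^*\to X^*$, define $\rho(h)\subseteq X\times Y$ by
\[
\rho(h)[x]=\bigcap\{U\in Y^*:x\in h(U)\}.
\]

\begin{proposition}\label{prop:hom}
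The maps $R\mapsto h_R$ and $h\mapsto\rho(h)$ are mutually inverse bijections between the generalized Priestley morphisms from $X$ to $Y$ and the homomorphisms from $Y^*$ to $X^*$.
\end{proposition}

\begin{proof}
If $R$ is a morphism, then $h_R$ maps into $X^*$ by (M2) and clearly preserves $\cap$ and top. Condition (M1) says that $\rho(h_R)=R$.

Now let $h$ be a homomorphism. For each $x$, the family $\{U\in Y^*:x\in h(U)\}$ is a filter of $Y^*$. By Lemma \ref{lem:compact}, a set $V\in Y^*$ contains the intersection of this filter iff it belongs to the filter. That is, $\rho(h)[x]\subseteq V$ iff $x\in h(V)$. So $h_{\rho(h)}=h$, which gives (M2) for $\rho(h)$, while (M1) is clear from the definition.
\end{proof}

The composite of morphisms $R\subseteq X\times Y$ and $S\subseteq Y\times Z$ is defined in \cite{BJ} to be $S*R=\rho(h_R\circ h_S)$, and the identity on $X$ is $\le$, which equals $\rho(\mathrm{id})$ by (G5). By Proposition \ref{prop:hom}, these are morphisms, with
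\[
h_{S*R}=h_R\circ h_S,\qquad h_{\le}=\mathrm{id}.
\]
Since $h_R$ determines $R$, the associative and unit laws are inherited from homomorphisms. We thus have a category $\mathsf{GPS}$, and setting $R^*=h_R$ gives a full and faithful contravariant functor $(-)^*:\mathsf{GPS}\to\mathsf{BDM}$.

In the other direction, for $h:L\to K$ in $\mathsf{BDM}$ put
\[
h_*=\{(x,y)\in K_*\times L_*:h^{-1}(x)\subseteq y\}.
\]

\begin{theorem}\label{thm:main}
The assignments $(-)_*$ and $(-)^*$ are contravariant functors that form a dual equivalence between $\mathsf{BDM}$ and $\mathsf{GPS}$. The natural isomorphisms are $\phi_L:L\to{L_*}^*$ and the relations $E_X\subseteq X\times{X^*}_*$ given by $E_X[x]=\up\eps(x)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rep}, each $\phi_L$ is an isomorphism. For $h:L\to K$ we have $h_*[x]=\bigcap\{\phi_L(a):x\in\phi_K(h(a))\}$, so $h_*=\rho(\phi_K\circ h\circ\phi_L^{-1})$. Hence $h_*$ is a generalized Priestley morphism, and
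\[
(h_*)^*=\phi_K\circ h\circ\phi_L^{-1}.
\]
As $(-)^*$ is faithful, this equation shows that $(-)_*$ is a functor. It also says that $\phi$ is natural. Similarly $E_X=\rho(\phi_{X^*}^{-1})$, so $(E_X)^*=\phi_{X^*}^{-1}$ is invertible and natural in $X$. As $(-)^*$ is full and faithful, the same is true of $E_X$.
\end{proof}

For later use, note that (M1) and (G5) give, for any morphism $R\subseteq X\times Y$,
\begin{equation}\label{eq:principal}
R[x]=\up y\quad\text{iff}\quad(\forall U\in Y^*)\,\bigl(x\in h_R(U)\Leftrightarrow y\in U\bigr).
\end{equation}

\subsection{The category $\mathsf{GES}$}

Now let $X$ and $Y$ be generalized Esakia spaces.

\begin{definition}[{\cite[Definition 8.21]{BJ}}]
A generalized Priestley morphism $R\subseteq X\times Y$ is a \emph{generalized Esakia morphism} if, whenever $xRy$ and $y\in Y_0$, some $z\in X_0$ above $x$ satisfies $R[z]=\up y$.
\end{definition}

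\begin{proposition}\label{prop:esamor}
A generalized Priestley morphism $R\subseteq X\times Y$ is a generalized Esakia morphism iff $h_R$ preserves $\to$.
\end{proposition}

\begin{proof}
Write $h=h_R$, and suppose that $R$ is a generalized Esakia morphism. The inclusion $h(U\to V)\subseteq h(U)\to h(V)$ holds for every homomorphism. Let $x\notin h(U\to V)$. Then $R[x]$ is an upset not contained in $U\to V$, so by \eqref{eq:witness} it contains some $y\in Y_0\cap(U-V)$. Take $z\ge x$ with $R[z]=\up y$. Then $z\in h(U)-h(V)$, so $x\notin h(U)\to h(V)$.

Conversely, suppose that $h$ preserves $\to$, and let $xRy$ with $y\in Y_0$. Let $F$ be the filter of $X^*$ generated by $\eps(x)\cup h[\eps(y)]$. The set $h[\I_y]$ is directed by (G4), and we claim that $F$ misses it. Otherwise $T\cap h(U)\subseteq h(V)$ for some $T\in\eps(x)$, $U\in\eps(y)$, and $V\in\I_y$. Then $x\in T\subseteq h(U\to V)$, so $y\in U\to V$, contrary to $y\in U-V$. By Lemma \ref{lem:prime} and Theorem \ref{thm:eps}, there is $z\in X_0$ such that $\eps(z)$ contains $F$ and misses $h[\I_y]$. Then $x\le z$ by (G5), and $R[z]=\up y$ by \eqref{eq:principal}.
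\end{proof}

\begin{theorem}\label{thm:esakia}
Generalized Esakia spaces and generalized Esakia morphisms form a subcategory $\mathsf{GES}$ of $\mathsf{GPS}$, and the duality of Theorem \ref{thm:main} restricts to a dual equivalence between $\mathsf{BIM}$ and $\mathsf{GES}$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:imp} and \ref{prop:esamor}, $\mathsf{GES}$ is the preimage of $\mathsf{BIM}$ under $(-)^*$, so it is a subcategory. A semi-lattice isomorphic to an implicative one is implicative, and the isomorphism preserves $\to$. Therefore $(-)_*$ maps $\mathsf{BIM}$ into $\mathsf{GES}$, and for objects of these subcategories the morphisms $\phi_L$, $E_X$, and their inverses lie in the subcategories.
\end{proof}

\section{Functional morphisms}

In this section we obtain the variants of the duality in which the morphisms are restricted \cite[Theorems 8.18, 8.24, 9.6, and 9.12]{BJ}.

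A generalized Priestley morphism $R$ is \emph{total} if every $R[x]$ is nonempty, and \emph{functional} if every $R[x]$ has the form $\up y$. A homomorphism $h$ is a \emph{sup-homomorphism} if $\bigcap_{i=1}^n\up a_i\subseteq\up b$ implies $\bigcap_{i=1}^n\up h(a_i)\subseteq\up h(b)$. We allow $n=0$, so that sup-homomorphisms preserve $\bot$, as they are meant to in \cite[Section 8.1]{BJ}.

\begin{proposition}\label{prop:fun}
A generalized Priestley morphism $R\subseteq X\times Y$ is total iff $h_R$ preserves bottom, and functional iff $h_R$ is a sup-homomorphism.
\end{proposition}

\begin{proof}
Write $h=h_R$. The first claim holds because $h(\emptyset)=\{x:R[x]=\emptyset\}$.

In any generalized Priestley space, admissible sets satisfy $\bigcap_i\up V_i\subseteq\up U$ iff $U\subseteq\bigcup_iV_i$. Only the forward direction needs proof. If the open set $U-\bigcup_iV_i$ is nonempty, then (G2) gives a point $y$ in it for which $\I_y$ is directed, by (G4). An upper bound of the $V_i$ in $\I_y$ does not contain $U$. Thus $h$ is a sup-homomorphism iff, for all $U,V_1,\dots,V_n\in Y^*$,
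\begin{equation}\label{eq:cover}
U\subseteq V_1\cup\dots\cup V_n\quad\text{implies}\quad h(U)\subseteq h(V_1)\cup\dots\cup h(V_n).
\end{equation}
By \eqref{eq:principal}, $R[x]$ has the form $\up y$ iff the closed sets $U$ with $x\in h(U)$ and $Y-V$ with $x\notin h(V)$ have a common point. By compactness, this holds iff $U\not\subseteq\bigcup_iV_i$ whenever $x\in h(U)-\bigcup_ih(V_i)$. Requiring this for every $x$ is exactly \eqref{eq:cover}.
\end{proof}

An order-preserving map $f:X\to Y$ is a \emph{strong Priestley morphism} if $f^{-1}(U)\in X^*$ for all $U\in Y^*$. Between generalized Esakia spaces, such a map is a \emph{strong Esakia morphism} if, whenever $f(x)\le y\in Y_0$, some $z\in X_0$ above $x$ satisfies $f(z)=y$.

\begin{theorem}
The dualities of Theorems \ref{thm:main} and \ref{thm:esakia} restrict to dualities between bottom-preserving homomorphisms and total morphisms, and between sup-homomorphisms and functional morphisms. The two categories of functional morphisms are isomorphic to the categories of strong Priestley and strong Esakia morphisms, respectively.
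\end{theorem}

\begin{proof}
Both classes of homomorphisms are closed under composition and contain all isomorphisms. So the first assertion follows from Proposition \ref{prop:fun}, as in the proof of Theorem \ref{thm:esakia}.

If $R$ is functional, define $f$ by $R[x]=\up f(x)$. Then $h_R(U)=f^{-1}(U)$ for $U\in Y^*$, so $f$ pulls admissible sets back to admissible sets, and it preserves order by (G5). Conversely, a strong Priestley morphism $f$ gives a homomorphism $f^{-1}:Y^*\to X^*$, and $\rho(f^{-1})[x]=\up f(x)$ by (G5). These constructions are mutually inverse. They respect identities and composition because $h_R=f^{-1}$. Finally, the Esakia condition on $R$ translates literally into the Esakia condition on $f$.
\end{proof}

\section{Non-bounded case}

In this section we observe that the bottom element can be dispensed with. Following \cite[Definition 12.1]{BJ}, call $(X,X_0)$ a \emph{$*$-generalized Priestley space} if it satisfies (G1), (G2), (G4), and (G5); recall that our directed sets are nonempty. Define $*$-generalized Esakia spaces and both kinds of morphisms by the same conditions as before. We recover \cite[Theorem 12.2]{BJ}.

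\begin{theorem}
The category of distributive semi-lattices and homomorphisms is dually equivalent to the category of $*$-generalized Priestley spaces and generalized Priestley morphisms. This restricts to a dual equivalence for implicative semi-lattices with $\to$-preserving homomorphisms and $*$-generalized Esakia spaces with generalized Esakia morphisms.
\end{theorem}

\begin{proof}
In Sections 3--5, condition (G3) was used only to show that $X^*$ is bounded, and $\bot$ was used only to verify (G3) for $L_*$. With these two steps deleted, the proofs apply unchanged.
\end{proof}

\section{Comparison with the relevant work}

In this last section we identify our dual space with the original one and record what is borrowed.

\subsection{Comparison with the work of Bezhanishvili and Jansana}

Let $L$ be a bounded distributive semi-lattice, and put $\sigma(a)=\phi(a)\cap L_+$. The \emph{distributive envelope} $D(L)$ is the lattice of finite unions of the sets $\sigma(a)$. A filter of $L$ is \emph{optimal} if it equals $\sigma^{-1}(P)$ for a prime filter $P$ of $D(L)$. The dual space in \cite{BJ} is the set of optimal filters, with the order and topology inherited from $\Pow(L)$. The next proposition, which was not used above, shows that our functors are exactly those of \cite{BJ}.

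\begin{proposition}
The points of $L_*$ are precisely the optimal filters of $L$.
\end{proposition}

\begin{proof}
By the definition of the product topology, a filter $x$ lies in the closure of $L_+$ iff $\sigma(a)\not\subseteq\sigma(b_1)\cup\dots\cup\sigma(b_n)$ whenever $a\in x$ and $b_1,\dots,b_n\notin x$, where $n\ge0$. This holds if $x=\sigma^{-1}(P)$ with $P$ prime. Conversely, if it holds, then the filter of $D(L)$ generated by $\sigma[x]$ misses the directed set of finite unions of members of $\sigma[L-x]$. Lemma \ref{lem:prime}, applied in $D(L)$, gives a prime filter $P$ with $\sigma^{-1}(P)=x$.
\end{proof}

The categories and the duality theorems above are due to Bezhanishvili and Jansana; our contribution is the proof. They rely on the envelope at three main points, each of which is replaced here.
\begin{enumerate}
\item They obtain compactness of $L_*$ from Priestley duality for $D(L)$, and then prove that $L_+$ is dense \cite[Lemma 6.2]{BJ}. We make this the definition.
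\item They show that an admissible set is some $\phi(a)$ by writing it as a finite union and producing a join with Frink ideals and the optimal filter lemma \cite[Proposition 6.6]{BJ}. We use a directed cover.
\item They show that $\eps$ is onto by extending each optimal filter to a prime filter of the lattice of clopen upsets and applying Priestley duality again \cite[Proposition 6.20]{BJ}. We treat only prime filters and take closures.
\end{enumerate}
In addition, Proposition \ref{prop:hom} replaces their separate verifications for the two kinds of morphisms and for the category axioms.

Some of our steps are adapted from theirs. Proposition \ref{prop:dist} condenses \cite[Proposition 6.14]{BJ}. The idea of separating a closed upset from a prime point by one set $\phi(a)$ occurs in \cite[Lemma 11.10]{BJ}, where it is applied after the duality has been established. Proposition \ref{prop:esamor} follows \cite[Propositions 8.19 and 8.22]{BJ}, and the description of $\bigcap_i\up V_i\subseteq\up U$ in Proposition \ref{prop:fun} is \cite[Lemma 6.17]{BJ}. We do not revisit the applications in \cite[Sections 10 and 11]{BJ}.

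\subsection{Comparison with other approaches}

Hansoul and Poussart \cite{HP08} work with join semi-lattices, also construct an envelope, and treat a narrower class of morphisms. Bezhanishvili, Carai, and Morandi \cite{BCM22} compose two equivalences. One comes from Hofmann--Mislove--Stralka duality \cite{HMS74} and links semi-lattices with algebraic frames. The other links algebraic frames with pointed generalized Priestley spaces, by means of pseudoprime elements and a Vietoris functor. The implicative case is treated along these lines in \cite{BCM23}. That approach gives information about frames which ours does not, but the duality for semi-lattices needs none of it.

The closure of the set of primes is a familiar object in the theory of continuous lattices, where it is taken in the Lawson topology and related to pseudoprimes; see \cite[Chapter V]{GHK03}. What we add is the observation that the whole duality can be proved from this closure without describing its points. Lemma \ref{lem:prime} is classical \cite[Section II.5]{Gra98}. The compactness arguments in Theorems \ref{thm:rep} and \ref{thm:eps} are modeled on Priestley's \cite{Pri70}, with directed families in place of finite joins. The use of relations as duals of meet-preserving maps goes back to Halmos for Boolean algebras, to Cignoli, Lafalce, and Petrovich \cite{CLP91} for distributive lattices, and to Celani \cite{Cel03b,Cel03a} for semi-lattices; see also \cite{CC13}.

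\end{document}
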